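\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}

\title{Heun connection formulas from a single Mellin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lisovyy and Naidiuk expressed the connection coefficients of the usual, confluent and reduced confluent Heun equation as infinite products of continued fractions. We give one short proof of all three formulas. The Mellin transform of a Frobenius solution obeys a three-term recurrence, its residue at the origin gives the connection coefficient, and its behavior at infinity is explicit. The product then telescopes. The argument needs neither the Sch\"afke--Schmidt formula nor determinants, and it includes the convergence of the fractions in the whole range of the coupling.
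\end{abstract}

\section{Introduction}

The Heun equation \cite{Heun,Ronveaux} has one more Fuchsian singular point than the hypergeometric equation. The extra point brings an accessory parameter with it, and the coefficients relating Frobenius solutions at different singularities are in general no longer ratios of gamma functions.

Bonelli, Iossa, Panea Lichtig and Tanzini \cite{BILT} used conformal field theory to express these coefficients through quasiclassical Virasoro conformal blocks. To test their prediction, Lisovyy and Naidiuk \cite{LN} derived continued fraction formulas directly from the differential equation. Their starting point is the Sch\"afke--Schmidt formula \cite{SS}, which they obtain by Darboux's method and which gives the connection coefficient as a limit of rescaled Taylor coefficients. They evaluate this limit using infinite tridiagonal determinants in the reduced confluent case. For the usual Heun equation they use a family of auxiliary recurrent sequences, normalized by comparing a double limit with a Toeplitz determinant. The later treatments \cite{RY,MT} also start from the Sch\"afke--Schmidt formula.

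In this note all of these steps are replaced by the study of one integral. We first recall the results. Throughout, $\theta_0,\theta_1\notin\mathbb Z/2$, and the Frobenius solutions at $0$ and $1$ are normalized on the interval $(0,1)$ by
\begin{equation}
\psi^{[0]}_\pm(z)=z^{\frac12\mp\theta_0}\bigl[1+O(z)\bigr],\qquad
\psi^{[1]}_\pm(z)=(1-z)^{\frac12\mp\theta_1}\bigl[1+O(1-z)\bigr],
\end{equation}
with brackets holomorphic at $0$ and $1$ respectively. The equations below are even in $\theta_0$ and in $\theta_1$, so one function $\sC$ describes the whole connection matrix:
\begin{equation}\label{conn}
\psi^{[0]}_\epsilon(z)=\sum_{\epsilon'=\pm}\sC(\epsilon\theta_0,\epsilon'\theta_1)\,\psi^{[1]}_{\epsilon'}(z),\qquad \epsilon=\pm.
\end{equation}
We abbreviate
\begin{equation}
\kappa=\tfrac12-\theta_0+\theta_1,\qquad P_k=k(k-2\theta_0),\qquad Q_k=(k+\kappa)^2-\omega^2,\qquad
\sF=\frac{\Gamma(1-2\theta_0)\Gamma(2\theta_1)}{\Gamma(\kappa+\omega)\Gamma(\kappa-\omega)},
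\end{equation}
and, given sequences $\alpha_k$ and $\beta_k$, we put
\begin{equation}\label{eta}
\eta_k=1-\lambda\alpha_{k-1}-\cfrac{\lambda\beta_k}{1-\lambda\alpha_k-\cfrac{\lambda\beta_{k+1}}{1-\lambda\alpha_{k+1}-\cdots}}\;,\qquad k\ge1.
\end{equation}

\begin{mainthm}[\cite{LN}]\label{thmA}
For the reduced confluent Heun equation
\begin{equation}\label{RCHE}
\left[\frac{d^2}{dz^2}+\frac{\frac14-\theta_0^2}{z^2}+\frac{\frac14-\theta_1^2}{(z-1)^2}+\frac{\theta_0^2+\theta_1^2-\omega^2-\frac14-\lambda z}{z(z-1)}\right]\psi=0
\end{equation}
with any $\lambda\in\mathbb C$, one has
\begin{equation}
\sC(\theta_0,\theta_1)=\sF\,\exp\sum_{k=1}^\infty\ln\eta_k,\qquad\text{where}\quad \alpha_k=0,\quad \beta_k=\frac{P_k}{Q_kQ_{k-1}}.
\end{equation}
\end{mainthm}

\begin{mainthm}[\cite{LN}]\label{thmB}
For the Heun equation
\begin{multline}\label{HE}
\biggl[\frac{d^2}{dz^2}+\frac{\frac14-\theta_0^2}{z^2}+\frac{\frac14-\theta_1^2}{(z-1)^2}+\frac{\frac14-\theta_t^2}{(z-t)^2}
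+\frac{\theta_0^2+\theta_1^2+\theta_t^2-\theta_\infty^2-\frac12}{z(z-1)}\\
+\frac{(t-1)\left(\omega^2+\theta_t^2-\theta_\infty^2-\frac14\right)}{z(z-1)(z-t)}\biggr]\psi=0
\end{multline}
with $|t|>1$ and $\lambda=1/t$, one has
\begin{equation}
\sC(\theta_0,\theta_1)=\sF\,(1-\lambda)^{-\frac12-\theta_t}\exp\sum_{k=1}^\infty\ln\eta_k,
\end{equation}
where
\begin{equation}\label{abHE}
\alpha_k=-\frac{\left(k+\frac12-\theta_0-\theta_t\right)^2-\theta_0^2-\theta_\infty^2+\omega^2}{Q_k},\qquad
\beta_k=\frac{P_k\left[(k-\theta_0+\theta_1-\theta_t)^2-\theta_\infty^2\right]}{Q_kQ_{k-1}}.
\end{equation}
\end{mainthm}

The confluent counterpart, stated in \cite{LN} without a detailed proof, is Theorem~\ref{thmC} below. These formulas presuppose that $Q_k\ne0$ for all integers $k\geq0$, and we assume this throughout. (The remaining values of $\omega$ are reached by continuity, as $\sC$ is entire in $\omega$.) The expression $\exp\sum\ln\eta_k$ stands for $\prod\eta_k$. Convergence is part of what we prove. For special parameters finitely many of the $\eta_k$ may fail to be finite; the formulas then hold after cancellation of denominators, in the form \eqref{cleared}.

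The proof goes as follows. Multiply $\psi_-^{[1]}$ by an elementary factor and take its Mellin transform $M(s)$ over $(0,1)$. The endpoint $z=0$ creates a pole at $s=0$, whose residue is a multiple of $\sC$. The endpoint $z=1$ fixes the behavior as $s\to+\infty$. The differential equation becomes a three-term recurrence linking the two. After rescaling by gamma functions, the values $M(k-1)$ form a sequence $D_k\to1$ with $\eta_k=D_k/D_{k+1}$, so that $\prod\eta_k=D_1$.

The tools are classical. The use of regularized Mellin transforms in connection problems is described by Kishioka and Noumi \cite{KN}, who trace it to the theory of Okubo and Kohno. Proposition~\ref{propM} is an instance of this method, and its part (b) is the leading term of Watson's lemma for loop integrals \cite[Chapter~4]{Olver}. Lemma~\ref{lemCF} is a variant of Pincherle's theorem \cite{Gautschi}. We prove both from scratch. The recurrence for $D_k$ and the telescoping are taken from \cite{LN}. Solutions of a difference equation of the same type were recently built from products of continued fractions in \cite{BBRT}, in a study of Floquet solutions. What we add is an integral formula for $D_k$, from which the existence of this sequence, its limit and its relation to $\sC$ are all read off.

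Section~\ref{secM} contains the analysis, which is common to the three equations. Section~\ref{secH} brings each of them to the required form, and Section~\ref{secD} collects some consequences.

\section{Mellin connection formula}\label{secM}

\subsection{Transform of a Frobenius solution}

Each of our equations has the form
\begin{equation}\label{gen}
\left[\frac{d^2}{dz^2}+\frac{\frac14-\theta_0^2}{z^2}+\frac{\frac14-\theta_1^2}{(z-1)^2}+\frac{U(z)}{z(z-1)}\right]\psi=0,
\end{equation}
with $U$ holomorphic near the segment $[0,1]$. Write $\sC=\sC(\theta_0,\theta_1)$ and $\delta=z\frac{d}{dz}$. Let $g$ be holomorphic and nonzero near $[0,1]$, with $g(0)=1$, and set
\begin{equation}\label{phi}
\varphi(z)=z^{-\frac12}(1-z)^{\theta_1-\frac12}\,g(z)\,\psi^{[1]}_-(z).
\end{equation}

Expanding $\psi_-^{[1]}=p_0\psi_-^{[0]}+q_0\psi_+^{[0]}$, we get for small $z>0$ a convergent series
\begin{equation}\label{at0}
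z^{-\theta_0}\varphi(z)=\sum_{n=0}^\infty\left(p_nz^n+q_nz^{n-2\theta_0}\right),\qquad p_0=-\frac{\theta_1}{\theta_0}\,\sC.
\end{equation}
The value of $p_0$ comes from the Wronskian $W(u,v)=uv'-u'v$, which is constant on solutions of \eqref{gen}. Indeed, $W(\psi_+^{[0]},\psi_-^{[0]})=2\theta_0$ and $W(\psi_+^{[1]},\psi_-^{[1]})=-2\theta_1$, so $W(\psi_+^{[0]},\psi_-^{[1]})$ equals both $2\theta_0p_0$ and $-2\theta_1\sC$.

To describe the other endpoint, put $z=e^{-x}$. Then
\begin{equation}\label{at1}
z^{-\theta_0}\varphi(z)=x^{2\theta_1}h(x),\qquad h(0)=g(1),
\end{equation}
with $h$ holomorphic near $[0,\infty)$. By \eqref{at0} there is $\gamma>0$ such that $h$ and each of its derivatives are $O(e^{\gamma x})$ as $x\to+\infty$.

Let $\mathcal H_r$ be the contour that comes from $+\infty$ to $r$ with $\arg x=0$, goes once counterclockwise around $|x|=r$, and returns to $+\infty$ with $\arg x=2\pi$. For $\operatorname{Re}s>\gamma$ and small $r>0$, define
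\begin{equation}\label{defM}
M(s)=\frac{1}{e^{4\pi i\theta_1}-1}\int_{\mathcal H_r}z^{s-\theta_0}\varphi(z)\,dx,\qquad z=e^{-x}.
\end{equation}
This does not depend on $r$. When $\operatorname{Re}\theta_1>-\frac12$ it equals $\int_0^1z^{s-\theta_0-1}\varphi(z)\,dz$; the loop only serves to remove the restriction on $\theta_1$.

\begin{prop}\label{propM}
The function $M$ continues meromorphically to $\mathbb C$ and is regular at $s=1,2,\ldots$ Moreover:
\begin{itemize}
\item[(a)] $sM(s)\to-\dfrac{\theta_1}{\theta_0}\,\sC$ as $s\to0$;
\item[(b)] $s^{1+2\theta_1}M(s)\to\Gamma(1+2\theta_1)\,g(1)$ as $s\to+\infty$;
\item[(c)] if $\sum_{j=0}^Jz^jf_j(\delta)\varphi=0$ for some polynomials $f_j$, then $\sum_{j=0}^Jf_j(\theta_0-s-j)M(s+j)=0$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Fix a large $x_0$. The two rays $x\ge x_0$ of the contour together contribute $\int_{x_0}^\infty z^{s-\theta_0}\varphi\,dx$ to $M(s)$. The rest of the contour is compact and contributes an entire function. Integrating \eqref{at0} term by term gives
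\[
M(s)=\text{entire function}+\sum_{n=0}^\infty\left(p_n\frac{e^{-(s+n)x_0}}{s+n}+q_n\frac{e^{-(s+n-2\theta_0)x_0}}{s+n-2\theta_0}\right).
\]
The series converges locally uniformly away from its poles and provides the continuation. Since $2\theta_0\notin\mathbb Z$, it is regular at the positive integers and has at most a simple pole at $0$, with residue $p_0$.

(b) Take $r=1/s$ and substitute $x=y/s$. By \eqref{at1},
\[
s^{1+2\theta_1}M(s)=\frac{1}{e^{4\pi i\theta_1}-1}\int_{\mathcal H_1}e^{-y}y^{2\theta_1}h(y/s)\,dy.
\]
For large $s$ we have $|h(y/s)|\le\mathrm{const}\cdot e^{|y|/2}$ on $\mathcal H_1$, so dominated convergence lets us replace $h(y/s)$ by $h(0)$ in the limit. What remains is Hankel's integral for $\Gamma(1+2\theta_1)$.

(c) We have $\delta=-d/dx$. For large $\operatorname{Re}s$, integration by parts in \eqref{defM} leaves no boundary terms, so replacing $\varphi$ by $z^jf(\delta)\varphi$ turns $M(s)$ into $f(\theta_0-s-j)M(s+j)$. The resulting identity extends to all $s$ by continuation.
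\end{proof}

\subsection{Three-term recurrence}

Put $a=\frac12-\theta_1$ and introduce the hypergeometric operator
\begin{equation}
L_0=\delta^2-\theta_0^2-z\left[(\delta+a)^2-\omega^2\right].
\end{equation}

\begin{cor}\label{corD}
Suppose that, for some polynomials $S$ and $R$,
\begin{equation}\label{form}
\left[L_0-\lambda zS(\delta)+\lambda z^2R(\delta)\right]\varphi=0,
\end{equation}
and set
\begin{equation}\label{ab}
\alpha_k=-\frac{S(\theta_0-k-1)}{Q_k},\qquad \beta_k=\frac{P_k\,R(\theta_0-k-1)}{Q_kQ_{k-1}}.
\end{equation}
Then there is a sequence $D_1,D_2,\ldots$ such that
\begin{equation}\label{rec}
D_k=(1-\lambda\alpha_{k-1})D_{k+1}-\lambda\beta_kD_{k+2},\qquad \lim_{k\to\infty}D_k=1,
\end{equation}
and $\sC=\sF\,g(1)\,D_1$.
\end{cor}

\begin{proof}
Define
\begin{equation}\label{defD}
D_k=\lim_{s\to k-1}\frac{G(s)M(s)}{\Gamma(1+2\theta_1)\,g(1)},\qquad
G(s)=\frac{\Gamma(s+\kappa+\omega)\,\Gamma(s+\kappa-\omega)}{\Gamma(s)\,\Gamma(s-2\theta_0)}.
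\end{equation}
By our assumption on the $Q_k$, the function $G$ is regular at $s=0,1,2,\ldots$ It vanishes at $s=0$, so all the limits exist. Part (a) of Proposition~\ref{propM} gives
\[
D_1=-\frac{\theta_1}{\theta_0}\,\frac{\Gamma(\kappa+\omega)\Gamma(\kappa-\omega)}{\Gamma(-2\theta_0)\Gamma(1+2\theta_1)\,g(1)}\,\sC=\frac{\sC}{\sF\,g(1)}.
\]
Since $G(s)\sim s^{1+2\theta_1}$ as $s\to+\infty$, part (b) gives $D_k\to1$. Part (c), applied to \eqref{form}, reads
\[
P_sM(s)=Q_s(1-\lambda\alpha_s)M(s+1)-\lambda R(\theta_0-s-2)M(s+2).
\]
Multiplying this by
\[
\frac{G(s)}{P_s}=\frac{G(s+1)}{Q_s}=\frac{P_{s+1}\,G(s+2)}{Q_sQ_{s+1}}
\]
and letting $s\to k-1$, we obtain the recurrence in \eqref{rec}.
\end{proof}

The simplest example is $\lambda=0$, $g=1$. Then $D_k$ is constant, hence equal to $1$, and we recover Gauss's formula $\sC=\sF$.

\subsection{Continued fractions}

By the usual Euler--Wallis relations, the fraction \eqref{eta} truncated after the term $1-\lambda\alpha_{n-1}$ is $A_{k,n}/A_{k+1,n}$, where
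\begin{equation}\label{defA}
A_{k,k-1}=1,\qquad A_{k,k}=1-\lambda\alpha_{k-1},\qquad A_{k,n+1}=(1-\lambda\alpha_n)A_{k,n}-\lambda\beta_nA_{k,n-1}\quad(n\geq k).
\end{equation}

\begin{lemma}\label{lemCF}
Let $D_k$ satisfy \eqref{rec}, and suppose that $\lambda\beta_k\to c$ with $|c|<1$. Then, from some index on, the fractions $\eta_k$ and the series $\sum\ln\eta_k$ converge. If all the $\eta_k$ converge to finite values, then $D_1=\prod_{k\geq1}\eta_k$. In any case, for all large $n$,
\begin{equation}\label{cleared}
D_1=\left(A_{1,n}\,\eta_{n+1}-\lambda\beta_nA_{1,n-1}\right)\prod_{k\ge n+2}\eta_k.
\end{equation}
\end{lemma}

The bracket in \eqref{cleared} is just $\eta_1\cdots\eta_{n+1}$ with the denominators canceled.

\begin{proof}
Fix $k$. Induction on $n\ge k$, using \eqref{rec} and \eqref{defA}, gives
\begin{equation}\label{iter}
D_k=A_{k,n}D_{n+1}-\lambda\beta_nA_{k,n-1}D_{n+2}.
\end{equation}
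Since $D_n\to1$, this says that $A_{k,n}=(c+o(1))A_{k,n-1}+D_k+o(1)$ as $n\to\infty$. Thus $e_n=A_{k,n}-D_k/(1-c)$ satisfies $|e_n|\le\rho|e_{n-1}|+o(1)$ for any fixed $\rho\in(|c|,1)$. Hence $e_n\to0$, that is,
\begin{equation}\label{limA}
\lim_{n\to\infty}A_{k,n}=\frac{D_k}{1-c}.
\end{equation}
It follows that $\eta_k=\lim_nA_{k,n}/A_{k+1,n}$ exists and is finite whenever $D_{k+1}\neq0$, in particular for all large $k$, and that $D_k=\eta_kD_{k+1}$ whenever it exists and is finite.

For large $k$ the principal logarithms satisfy $\ln\eta_k=\ln D_k-\ln D_{k+1}$. So the series telescopes, and $\prod_{k\ge N}\eta_k=D_N$ for large $N$. If all the $\eta_k$ are finite, then $D_1=\eta_1\cdots\eta_{N-1}D_N$ is the full product. Finally, \eqref{cleared} is \eqref{iter} with $k=1$.
\end{proof}

\section{Application to Heun equations}\label{secH}

Corollary~\ref{corD} and Lemma~\ref{lemCF} show that
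\begin{equation}\label{main}
\sC=\sF\,g(1)\,\exp\sum_{k=1}^\infty\ln\eta_k
\end{equation}
as soon as \eqref{form} holds and $\lambda\beta_k$ has a limit of modulus less than $1$. It remains to choose $g$. This is the standard passage from the normal to the canonical form, which we write out for ease of checking.

With $X=z/(1-z)$, equation \eqref{gen} says that $z^{-1/2}\psi$ is annihilated by $\delta^2-\theta_0^2+(\frac14-\theta_1^2)X^2-UX$. Passing to $\varphi$ replaces $\delta$ by $\delta-aX-m$, where $m=zg'/g$. Because $zX'=X+X^2$ and $a^2-a=\theta_1^2-\frac14$, the terms in $X^2$ cancel, leaving
\[
\delta^2-2(aX+m)\delta-\theta_0^2-(a+U-2am)X+m^2-zm'.
\]
Write $U=\theta_0^2+\theta_1^2-\omega^2-\frac14+U_1$, so that $a+U=a^2+\theta_0^2-\omega^2+U_1$, and multiply by $1-z$. We find that $\varphi$ is annihilated by
\begin{equation}\label{L}
L=L_0+(1-z)\left(m^2-zm'-2m\delta\right)+z\,(2am-U_1).
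\end{equation}

\subsection{Reduced confluent Heun equation}

For \eqref{RCHE} we have $U_1=-\lambda z$. Take $g=1$. Then $L=L_0+\lambda z^2$, which is \eqref{form} with $S=0$ and $R=1$. The coefficients \eqref{ab} are those of Theorem~\ref{thmA}, and $\lambda\beta_k\to0$. Thus \eqref{main} proves Theorem~\ref{thmA}.\qed

\subsection{Heun equation}

Put $b=\frac12+\theta_t$, $\mathcal E=\omega^2+\theta_t^2-\theta_\infty^2-\frac14$ and $Y=\lambda z/(1-\lambda z)$. Take $g=(1-\lambda z)^{-b}$, so that $m=bY$. For \eqref{HE} we have
\[
zU_1=(1-z)\left[(b^2-b)Y^2+\mathcal EY\right],\qquad m^2-zm'=(b^2-b)Y^2-bY.
\]
The terms in $Y^2$ cancel in \eqref{L}, and
\[
(1-\lambda z)L=L_0-\lambda z\bigl[L_0+(1-z)(2b\delta+b+\mathcal E)-2abz\bigr].
\]
Since $b+\mathcal E=b^2+\omega^2-\theta_\infty^2$, the last bracket equals $S(\delta)-zR(\delta)$ with
\[
S(\delta)=(\delta+b)^2-\theta_0^2-\theta_\infty^2+\omega^2,\qquad R(\delta)=(\delta+a+b)^2-\theta_\infty^2.
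\]
So \eqref{form} holds, and \eqref{ab} becomes \eqref{abHE}. Here $\lambda\beta_k\to\lambda$ with $|\lambda|<1$, and $g(1)=(1-\lambda)^{-\frac12-\theta_t}$. Thus \eqref{main} proves Theorem~\ref{thmB}.\qed

\subsection{Confluent Heun equation}

\begin{mainthm}[\cite{LN}]\label{thmC}
For the confluent Heun equation
\begin{equation}
\left[\frac{d^2}{dz^2}+\frac{\frac14-\theta_0^2}{z^2}+\frac{\frac14-\theta_1^2}{(z-1)^2}-\frac{\lambda^2}{4}-\frac{\lambda\theta_*}{z}+\frac{\theta_0^2+\theta_1^2-\omega^2-\frac14}{z(z-1)}\right]\psi=0
\end{equation}
with any $\lambda\in\mathbb C$, one has $\sC(\theta_0,\theta_1)=\sF\,e^{\lambda/2}\exp\sum_{k=1}^\infty\ln\eta_k$, where
\begin{equation}\label{abCHE}
\alpha_k=\frac{k+\frac12-\theta_0-\theta_*}{Q_k},\qquad \beta_k=-\frac{P_k\,(k-\theta_0+\theta_1-\theta_*)}{Q_kQ_{k-1}}.
\end{equation}
\end{mainthm}

\begin{proof}
Now $U_1=(1-z)(\lambda^2z/4+\lambda\theta_*)$. Take $g=e^{\lambda z/2}$, so that $m=\lambda z/2$. The terms in $\lambda^2$ cancel in \eqref{L}, and
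\[
L=L_0-\lambda z(1-z)\left(\delta+\tfrac12+\theta_*\right)+a\lambda z^2.
\]
This is \eqref{form} with $S(\delta)=\delta+\frac12+\theta_*$ and $R(\delta)=S(\delta)+a$. Then \eqref{ab} becomes \eqref{abCHE}, we have $\lambda\beta_k\to0$, and \eqref{main} applies.
\end{proof}

\section{Discussion and outlook}\label{secD}

The two limits that enter the proof of Theorem~\ref{thmB} in \cite{LN} are by-products here. The rescaled Taylor coefficients $a_n$ of that paper satisfy \eqref{defA} with $k=1$, so $a_n=A_{1,n}$. Hence \eqref{limA} and Corollary~\ref{corD} give $\sC=\sF\,(1-\lambda)^{\frac12-\theta_t}\lim a_n$, which is the Sch\"afke--Schmidt formula for the Heun equation. The factor $1/(1-\lambda)$, obtained there from a Toeplitz determinant, is the denominator in \eqref{limA}.

The integral also justifies expanding the formulas term by term in $\lambda$. The function $\varphi$ is holomorphic in $\lambda$, and the bounds in Proposition~\ref{propM} are locally uniform in $\lambda$. So the $D_k$ are holomorphic near $\lambda=0$ and tend to $1$ uniformly there. As they all equal $1$ at $\lambda=0$, they all have positive real part on one small disk. On that disk $\sum\ln\eta_k=\sum(\ln D_k-\ln D_{k+1})$ converges uniformly, and Weierstrass's theorem applies.

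The condition $|t|>1$ was needed only in Lemma~\ref{lemCF}. Corollary~\ref{corD} holds for every $t\notin[0,1]$, and Proposition~\ref{propM} applies equally to equations with further singular points off $[0,1]$, where the recurrence has more terms. It would be interesting to see whether \eqref{defD} also helps in proving the conformal block formula of \cite{BILT} to all orders, a question we have not addressed.

\end{document}
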